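\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\P{{\mathbb P}}
\def\C{{\mathfrak C}}
\def\a{{\mathfrak a}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Regularity of the Conductor\\ without the Cohen-Macaulay Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the regularity of the conductor of any graded finite birational extension of a reduced Gorenstein standard graded algebra. For the normalization of a hypersurface of degree $d$, the Eisenbud-Ulrich bound $d-1$ extends to all surfaces in characteristic zero, but fails for surfaces in every positive characteristic and in every higher dimension. The correct order of growth is $d^3$ for threefolds, and is doubly exponential in the dimension.
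\end{abstract}

\section{Introduction}

Our starting point is the main theorem of Eisenbud and Ulrich~\cite{EU}.

\begin{theorem}[Eisenbud-Ulrich]\label{EU}
Let $X\subset\P^r_K$ be a reduced scheme of codimension $c$ whose homogeneous coordinate ring $A=S/I_X$ is Gorenstein. Let $B$ be a graded Cohen-Macaulay ring with $A\subsetneq B\subset\overline A$, and let $\C'\subset S$ be the annihilator of $B/A$. Then $\C'$ is perfect of codimension $c+1$,
$$\reg\C'=\reg X-1-\indeg(B/A),$$
and $\Tor^S_c(\C',K)_{\reg\C'+c}$ is dual to $(B/A)_{\indeg(B/A)}$.
\end{theorem}

When $X$ is a curve one can always take $B=\overline A$. Thus the conductor of a plane curve of degree $d$ has regularity at most $d-1$, and its syzygies of degree $d$ count the components of the curve. In higher dimension $\overline A$ is often not Cohen-Macaulay, even when the normalization of $X$ is smooth, and then the theorem does not apply to it.

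In this paper we remove the hypothesis on $B$. Theorem~\ref{main} is a formula for $\reg\C'$ that is valid for every $B$ and contains Theorem~\ref{EU}. One would like to deduce that the conductor of the normalization always has regularity at most $\reg X-1$. We determine the dimensions and characteristics in which this is true, and prove bounds that replace it in the others (Theorems~\ref{vanishing} and~\ref{bound}). For hypersurfaces the outcome is as follows.

\begin{theorem}\label{hypersurfaces}
Let $K$ be algebraically closed, and let $\rho_n(d)$ be the largest regularity of the conductor ideal of a reduced nonnormal hypersurface of degree $d\geq2$ in $\P^{n+1}_K$.
\begin{itemize}
\item[$(1)$] If $K$ has characteristic $0$ or $p>d-3$, then $\rho_2(d)=d-1$, and this value is attained exactly by the reducible surfaces.
\item[$(2)$] If $K$ has characteristic $p>0$, there is an $\epsilon>0$ such that
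$$(1+\epsilon)d\leq\rho_2(d)\leq(1+1/p)d\quad\text{for }d\gg0.$$
\item[$(3)$] In every characteristic,
$$\lfloor(d-30)/24\rfloor^3<\rho_3(d)\leq4d^3\quad\text{for }d\geq102.$$
\item[$(4)$] There are constants $C$ and $\gamma_n>0$ such that, for $n\geq3$ and $d\gg0$,
$$\gamma_n\,d^{\max\{n,\,2^{n/10-C}\}}\leq\rho_n(d)\leq(4d^3)^{3^{n/2-1}}.$$
\end{itemize}
\end{theorem}

The lower bounds in (3) and (4) come from irreducible hypersurfaces with only nodes in codimension one, whose conductor ideals are radical. Within this class we also find the exact order of growth for fourfolds, namely $d^4$.

The formula is proved by duality, as in \cite{EU}. The general upper bound rests on two facts: in codimension one the conductor is always generated in degree $\reg X-1$, and the regularity of a torsion-free module is controlled by its first Chern class and the degrees of its generators. For the lower bounds we turn ideals of large regularity into conductors (Proposition~\ref{realize}). Section~\ref{other} discusses related work and what remains open.

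\section{Notation and Conventions}

Let $S=K[x_0,\dots,x_r]$, with homogeneous maximal ideal $\m$. The field $K$ is algebraically closed, except in Theorem~\ref{main}, where it is arbitrary. For a graded module $M$ we write $\indeg M=\inf\{j\mid M_j\neq0\}$ and $\reg M=\max\{i+j\mid H^i_\m(M)_j\neq0\}$. Passing to a linear Noether normalization does not change the regularity.

We denote by $X\subset\P^r_K$ a reduced scheme of dimension $n\geq1$, codimension $c$ and degree $d$ whose homogeneous coordinate ring $A$ is Gorenstein. We set
$$s=\reg X=\reg A+1,\qquad a=s-n-2,$$
so that $\omega_A=A(a)$. For a hypersurface, $s=d$.

Let $\overline A$ be the normalization of $A$ and $\overline X=\Proj\overline A$. We assume $A\neq\overline A$. If $B$ is a graded ring with $A\subsetneq B\subset\overline A$, then $\C_{B/A}=A:B$ is the conductor and $\C'_{B/A}$ is its preimage in $S$. For $B=\overline A$ we write $\C_X$ and $\C'_X$. The ring $\widehat B=A:(A:B)$ is the $S_2$-ification of $B$. It equals $B$ if $B$ is normal or Cohen-Macaulay. On $Y=\Proj B$, twists are taken with respect to the pullback of $\cO_X(1)$. We put
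\begin{align*}
\iota(B)&=\indeg(\widehat B/A),\\
\kappa(B)&=\inf\{\,i+j\mid 1\leq i\leq n-1,\ H^{n-i}(Y,\omega_Y(-j))\neq0\,\},
\end{align*}
where $\inf\emptyset=\infty$. If the scheme $Y$ is Cohen-Macaulay, the nonvanishing condition reads $H^i(Y,\cO_Y(j))\neq0$.

For a finitely generated graded module $N$ over a polynomial ring $R$, let $c_1(N)$ be the first Chern class of its sheaf. It is additive, it is nonnegative on torsion modules, and $c_1(R(j))=j$. Hence
\begin{equation}\label{c1}
c_1(N)\geq0\ \text{ if $N$ has a submodule of full rank generated in degrees $\leq0$.}
\end{equation}
Finally, define integers $u_k$ by $u_3=1$, $u_4=2$ and $u_{k+2}=3u_k$. Note that $u_k\leq3^{k/2-1}$.

\section{Regularity}

\begin{theorem}\label{main}
Let $B$ be any graded ring with $A\subsetneq B\subset\overline A$. The ideal $\C'=\C'_{B/A}$ is unmixed of codimension $c+1$, and
$$\reg\C'=\reg X-1-\min\{\iota(B),\kappa(B)\}.$$
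It is perfect if and only if $\kappa(B)=\infty$. If $\iota(B)<\kappa(B)$, then $\Tor^S_c(\C',K)_{\reg\C'+c}$ is $K$-dual to $(\widehat B/A)_{\iota(B)}$.
\end{theorem}

If $B$ is Cohen-Macaulay, then so is $\omega_B$. In this case $\kappa(B)=\infty$ and we recover Theorem~\ref{EU}. The term $\kappa$ is needed even for smooth surfaces:

\begin{example}
A general abelian surface with a polarization of type $(1,4)$ is the normalization of an octic $X\subset\P^3_{\bf C}$ \cite{BLS}. Here $\dim\overline A_j=4j^2$ for $j>0$, so $\iota(\overline A)=2$, while $\kappa(\overline A)=1$. Thus $\reg\C'_X=6$, whereas the formula of Theorem~\ref{EU} would give $5$.
\end{example}

For partial normalizations there is no upper bound in terms of $X$ alone:

\begin{example}
Let $A=K[x,y,z,w]/(F)$, where $F(x,y)$ is a squarefree quartic. Let $\overline A^{\geq j}$ be the part of $\overline A$ of degree at least $j$ in $x,y$. Then
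$$A:(x,y)=A+\overline A^{\geq2}\quad\text{and}\quad A:(x,y)^2=A+\overline A^{\geq1},$$
so every $A$-module between these two is a ring. The ideal $I=(x,y)^2+(xz^k-yw^k)$ is unmixed, and hence is the conductor of the ring $A:I$. Its preimage in $K[x,y,z,w]$ has regularity at least $k+1$.
\end{example}

We therefore concentrate on $B=\overline A$. First we give conditions under which the conclusions known for curves remain true.

\begin{theorem}\label{vanishing}
Assume one of the following:
\begin{itemize}
\item[$(a)$] $K$ has characteristic $0$, and $\overline X$ has Du Bois singularities outside a finite set;
\item[$(b)$] $n=2$, and $K$ has characteristic $p>s-3$.
\end{itemize}
Then $\reg\C'_X\leq s-1$, with equality if and only if $X$ is reducible. Moreover, $X$ has exactly $1+\dim_K\Tor^S_c(\C'_X,K)_{s-1+c}$ irreducible components.

For a surface in any characteristic $p>0$,
$$\reg\C'_X\leq\max\{s-1,\ s-2+(s-3)/p\}.$$
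\end{theorem}

Rational and log canonical singularities are Du Bois. Since normal surfaces have isolated singularities, $(a)$ covers \emph{all} surfaces in characteristic zero. For instance, suppose that a reduced surface of degree $d$ in $\P^3_{\bf C}$ has only nodes and cusps in codimension one. Its conductor is then the radical ideal of its singular curve. This curve is therefore $(d-1)$-regular, and its ideal has a minimal syzygy of degree $d$ exactly when the surface is reducible.

The next theorem needs no assumption on the singularities or on the characteristic.

\begin{theorem}\label{bound}
If $n\geq3$, then
$$\reg\C'_X\leq(4ds^2)^{u_n}.$$
In particular, $\reg\C'_X\leq4ds^2$ for threefolds. If $n=4$ and $\C'_X$ is radical, then $\reg\C'_X\leq9ds^3$.
\end{theorem}

We turn to the proofs.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\C=\C_{B/A}$, $\iota=\iota(B)$ and $\kappa=\kappa(B)$. The module $A/\C$ embeds in a direct sum of copies of $B/A$. Since $A$ is Cohen-Macaulay, all associated primes of $B/A$ have height one. Thus $A/\C$ is unmixed of dimension $n$, and $H^0_\m(A/\C)=0$.

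We have $\C\cong\Hom_A(B,A)\cong\omega_B(-a)$, and $H^i_\m(A)=0$ for $i\leq n$. Hence, for $1\leq i\leq n-1$,
$$H^{n-i}_\m(A/\C)_{a-j}\cong H^{n-i+1}_\m(\C)_{a-j}\cong H^{n-i}(Y,\omega_Y(-j)).$$
By local duality, $H^n_\m(A/\C)$ is dual to $\Ext^1_A(A/\C,A(a))\cong(\widehat B/A)(a)$. So $H^n_\m(A/\C)_{a-j}$ is dual to $(\widehat B/A)_j$. A nonzero element of $H^{n-i}_\m(A/\C)_{a-j}$ contributes $a-j+n-i+1=s-1-(i+j)$ to $\reg\C'=\reg(A/\C)+1$. This proves the formula and the criterion for perfection.

Now suppose $\iota<\kappa$, and set $\sigma=\reg(A/\C)=a+n-\iota$. Then $H^j_\m(A/\C)_t=0$ if $j+t>\sigma$, and also if $j+t=\sigma$ and $j<n$. Consider the spectral sequence
$$E^2_{i,j}=\Tor_i^S(H^j_\m(A/\C),K)\ \Longrightarrow\ \Tor^S_{i-j}(A/\C,K)$$
in degree $\sigma+c+1$. There $E^2_{i,j}$ is a subquotient of $\bigwedge^iS_1\otimes H^j_\m(A/\C)_{\sigma+c+1-i}$, so it vanishes for $i>r+1$ and for $i-j\leq c$. The only nonzero term with $i-j=c+1$ is
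$$E^2_{r+1,n}=H^n_\m(A/\C)_{a-\iota},$$
and no nonzero differential enters or leaves it. It is therefore isomorphic to $\Tor^S_{c+1}(A/\C,K)_{\sigma+c+1}=\Tor^S_c(\C',K)_{\reg\C'+c}$.
\end{proof}

In characteristic zero we use two known results. Let $\mu:W\to\overline X$ be a resolution that is an isomorphism over the smooth locus, such that the reduced preimage $E$ of the singular locus is a simple normal crossing divisor. Put $\cK=\mu_*\omega_W(E)\subset\omega_{\overline X}$. The vanishing theorem of Ambro and Fujino \cite[Theorem 6.3]{Fujino} gives
\begin{equation}\label{AF}
H^i(\overline X,\cK(j))=0\quad\text{for } i,j>0.
\end{equation}
By Kov\'acs, Schwede and Smith \cite[Section 3]{KSS}, $\cK=\omega_{\overline X}$ at every Du Bois point. (The Cohen-Macaulay hypothesis of that paper is used only for the converse.)

\begin{proof}[Proof of Theorem~\ref{vanishing}]
The dimension of $(\overline A/A)_0$ is the number of components of $X$ minus one. By Theorem~\ref{main}, the first assertions thus follow once we know that $\kappa(\overline A)\geq1$. In case $(a)$ the sheaf $\omega_{\overline X}/\cK$ has finite support, so (\ref{AF}) holds for $\omega_{\overline X}$ as well. This gives $\kappa(\overline A)\geq1$.

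Now let $n=2$ and let $K$ have characteristic $p$. The surface $\overline X$ is Cohen-Macaulay. If $\kappa(\overline A)\leq0$, then $\kappa(\overline A)=1-k$, where $k\geq1$ is the largest integer with $H^1(\cO_{\overline X}(-k))\neq0$, and $\reg\C'_X=s-2+k$. Both $(b)$ and the last assertion will follow from the inequality $pk\leq s-3$. We use the method of Tango~\cite{Tango} and Mumford~\cite{Mumford}.

Choose a component $Y$ of $\overline X$ and a \v Cech cocycle $(\eta_{ij})$ representing a nonzero class in $H^1(\cO_Y(-k))$. Since $k$ is maximal, $\eta_{ij}^p=t_i-t_j$ for local sections $t_i$ of $\cO_Y(-pk)$. This line bundle has a canonical connection $\nabla$ for which $p$-th powers are horizontal. So the $\nabla t_i$ glue to a section $\theta$ of $\Omega_Y(-pk)$. If $\theta$ vanished at the generic point, each $t_i$ would be the $p$-th power of a rational section of $\cO_Y(-k)$. These sections would be regular because $Y$ is normal, and $(\eta_{ij})$ would be a coboundary.

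Hence there is a point $y\in Y$, lying over a smooth point of $X$, with $\theta(y)\neq0$. Let $H$ be a general hyperplane through the image of $y$, and let $\nu:\Gamma\to X\cap H$ be the normalization of the component through that point. The map $\nu$ lifts to $Y$, and $\theta$ pulls back to a nonzero section of $\omega_\Gamma(-pk)$. On the other hand, $\omega_{X\cap H}=\cO_{X\cap H}(a+1)$, and the trace map of $\nu$ embeds $\omega_\Gamma$ in $\cO_\Gamma(a+1)$. Comparing degrees gives $pk\leq a+1=s-3$.
\end{proof}

Theorem~\ref{bound} requires two lemmas. The first shows that a trace of the bound $s-1$ survives in complete generality. Its proof in characteristic $p$ follows the degree estimate for test ideals in \cite{BMS}.

\begin{lemma}\label{generic}
Let $\a\subset A$ be the ideal generated by the elements of $\C_X$ of degree $s-1$. Then $\a$ and $\C_X$ agree at every prime of $A$ of height at most one.
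\end{lemma}

\begin{proof}
We have $\C_X\cong\omega(-a)$, where $\omega=\omega_{\overline A}$, and $a+n+1=s-1$. Since $\dim A\geq2$, it suffices to show that elements of degree at most $n+1$ generate $\omega$ in codimension one.

In characteristic zero, (\ref{AF}) shows that $\cK$ is $(n+1)$-regular as a sheaf on $\P^r$. So $\cK(n+1)$ is generated by its global sections, which are elements of $\omega_{n+1}$. Moreover, $\cK=\omega_{\overline X}$ in codimension one.

In characteristic $p$, let $q$ be a power of $p$ and let $T:\omega\to\omega$ be the trace map of the $q$-th power Frobenius. It satisfies $T(b^qv)=bT(v)$, it divides degrees by $q$, and it is surjective on the regular locus of $\overline A$. Let $K[z_0,\dots,z_n]$ be a linear Noether normalization of $A$. Choose homogeneous generators $v_i$ of $\omega$ over this ring, of degrees at most $t$. The image of $T$ is generated by the elements $T(z_0^{j_0}\cdots z_n^{j_n}v_i)$ with all $j_l<q$. Their degrees are at most $(t+(n+1)(q-1))/q$, which is less than $n+2$ for large $q$.
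\end{proof}

\begin{lemma}\label{torsion-free}
Let $R$ be a polynomial ring over $K$ in $k\geq3$ variables. Let $N$ be a finitely generated torsion-free graded $R$-module that is generated in degrees $\leq0$, and put $\delta=c_1(N)$. Then $\reg N\leq(2\delta)^{u_k}$.
\end{lemma}

\begin{proof}
Replacing $N$ by $N_{\geq0}$, we may assume that $N$ is generated in degree $0$, and has rank $t>0$. Since $N$ is locally free in codimension one, $t-1$ general elements of $N_0$ are linearly independent at all points of codimension one. The quotient of $N$ by these elements is free in codimension one, and has positive depth at all primes of height at least two. So it is torsion-free of rank one, and we obtain a Bourbaki sequence
$$0\to R^{t-1}\longrightarrow N\longrightarrow I(\delta)\to0,$$
where $I$ is an ideal generated in degree $\delta$. If $\delta=0$, then $N$ is free and we are done. Otherwise $I$ has height at least two, and $\reg N\leq\reg I-\delta$.

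If $k=3$, then $\dim R/I\leq1$. In this case it is well known that $\reg I\leq3\delta-2$ (see \cite{CFN}), so $\reg N\leq2\delta$.

For $k\geq4$ we use induction. Let $h=1$ if $k=4$, and $h=2$ otherwise, so that $u_k=(h+1)u_{k-h}$. Let $\mathfrak b\subset I$ be generated by a regular sequence of $h$ forms of degree $\delta$. The ring $G=R/\mathfrak b$ is free of rank $\delta^h$ over a linear Noether normalization $R'$ in $k-h$ variables. The degrees of a basis lie symmetrically between $0$ and $h(\delta-1)$. Thus $N'=I/\mathfrak b$ is a torsion-free $R'$-module generated in degrees at most $b=\delta+h(\delta-1)$. Applying (\ref{c1}) to $(G/N')(b)$, we get
$$c_1(N'(b))\leq c_1(G(b))=\delta^h\bigl(\delta+h(\delta-1)/2\bigr)=:\delta'.$$
By induction $\reg N'\leq b+(2\delta')^{u_{k-h}}$. Since $\reg\mathfrak b\leq b$, the same bound holds for $\reg I$. Therefore
$$\reg N\leq h(\delta-1)+(2\delta')^{u_{k-h}}\leq(2\delta)^{u_k},$$
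because $h(\delta-1)+2\delta'\leq(2\delta)^{h+1}$ for $h=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
By Lemma~\ref{generic}, $\C_X$ contains a nonzerodivisor $f$ of degree $s-1$. The Gorenstein ring $G=A/(f)$ is free of rank $e=d(s-1)$ over the polynomial ring $R$ generated by $n$ general linear forms. The degrees of a basis lie symmetrically between $0$ and $b=2s-3$. Put $V=\C_X/(f)$ and $N=A/\C_X$, so that we have an exact sequence of $R$-modules
$$0\to V\longrightarrow G\longrightarrow N\to0.$$
The module $N$ is generated in degrees at most $b$, and it is torsion-free because it is unmixed of dimension $n$.

By Lemma~\ref{generic}, the submodule $\a G$ of $V$ has full rank. It is generated over $R$ in degrees at most $b'=b+s-1$. So (\ref{c1}) gives $c_1(V(b))\geq-(s-1)\rank V\geq-(s-1)e$, and
$$c_1(N(b))\leq eb/2+(s-1)e\leq2d(s-1)^2.$$
Lemma~\ref{torsion-free} now yields
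$$\reg\C'_X=\reg N+1\leq2s-2+\bigl(4d(s-1)^2\bigr)^{u_n}\leq(4ds^2)^{u_n}.$$

Next suppose that $n=4$ and $\C'_X$ is radical. We may assume $V\neq0$. Choose a free submodule $V'\subset V$ of full rank with a basis in degree $b'$. Also choose a decomposition $G=G'\oplus G''$ into graded free modules such that $\rank G'=\rank V$ and $V$ projects injectively into $G'$. The torsion module $G'/V'$ is presented by a square matrix, so it is Cohen-Macaulay of regularity less than $b'$. Let $R'\subset R$ be generated by three general linear forms. Over $R'$ the module $G'/V'$, and hence its quotient $N'=G'/V$, is generated in degrees less than $b'$. Since $V$ is reflexive, the associated primes of $N'$ in $R$ have height one. So $N'$ is torsion-free over $R'$.

Let $\ell\in R'$ be a general linear form. For a module $M$, let $P(M)$ be the value at $b'-1$ of the Hilbert polynomial of $M/\ell M$. By Riemann-Roch on $\P^1$, the first Chern class of $N'(b')$ over $R'$ is
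$$P(N')=P(N)-P(G'')\leq P(N).$$
By Bertini's theorem, $N/\ell N$ defines a reduced surface $Z$ of degree at most $e$. We have $H^2(\cO_Z(b'-1))=0$, because $N/\ell N$ is a quotient of $G/\ell G$. Negative twists have no sections on $Z$ or on its general hyperplane section, so cutting twice with hyperplanes gives
$$P(N)\leq h^0(\cO_Z(b'-1))\leq eb'(b'+1)/2.$$
By Lemma~\ref{torsion-free}, $\reg N'\leq b'+eb'(b'+1)$. The two exact sequences containing $V$ show that $\reg N\leq\max\{b,\reg N'\}$. Hence $\reg\C'_X\leq(b'+1)(eb'+1)\leq9ds^3$.
\end{proof}

\section{Conductors of Large Regularity}

To prove the lower bounds in Theorem~\ref{hypersurfaces} we pass from an ideal to a Bourbaki ideal of its syzygy module, and then to a hypersurface that is double along the resulting scheme.

\begin{proposition}\label{realize}
Let $J\subset S=K[x_0,\dots,x_{n+1}]$ be an ideal of height at least $3$, generated by $m\geq4$ forms of degrees $d_i\leq D$, with $\reg J>2D$. For every $d\geq2(m-1)(2D+1)$ there is a reduced and irreducible hypersurface $X\subset\P^{n+1}_K$ of degree $d$, with only nodes in codimension one, such that $\C'_X$ is radical and
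$$\reg\C'_X>\reg J.$$
\end{proposition}

\begin{proof}
Let $M$ be the kernel of the surjection $\bigoplus S(-d_i)\to J$. It is reflexive of rank $m-1$, with $c_1(M)=-\sum d_i$ and $\reg M\geq\reg J+1>2D+1$. On $U=\P^{n+1}\setminus V(J)$ the sheaf of $M$ is locally free and generated by the Koszul relations, hence by $M_{2D}$. Therefore $M_{2D+1}$ generates its first-order jets at every point of $U$. By Bertini's theorem for degeneracy loci, which under this condition holds in every characteristic \cite{Kleiman}, the degeneracy scheme in $U$ of $m-2$ general elements of $M_{2D+1}$ is empty or generically reduced of codimension two.

The quotient of $M$ by these elements is free in codimension one. It has depth at least $1$ at primes of height two, and at least $2$ at primes of larger height. We thus obtain an exact sequence
$$0\to S(-2D-1)^{m-2}\longrightarrow M\longrightarrow I(g)\to0,\qquad g=(m-2)(2D+1)-\sum d_i\geq0,$$
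where $I$ is the unit ideal or is unmixed of height two. Since $\reg M>2D+1$, we get $\reg I\geq\reg M+g>\reg J$. In particular $I\neq S$. By the Hilbert-Burch theorem $I$ defines the degeneracy scheme on $U$. The complement of $U$ has codimension at least three, so $I$ is radical. Furthermore, $I$ is generated on $U$ by $I_t$, where $t=2D+g<d/2$.

Let $X$ be defined by a general form $F\in(I_t)^2S_{d-2t}$. Outside $V(I)\cup V(J)$ this linear system defines an immersion. By Bertini's theorem, $X$ is reduced and irreducible, and is smooth outside that set.

Let $\p$ be a minimal prime of $I$. Then $I_t$ contains a regular system of parameters $g_1,g_2$ of $S_\p$. The class of $F$ in $\p^2S_\p/\p^3S_\p$ is a binary quadratic form. Its discriminant is nonzero when $F=g_1g_2\ell^{d-2t}$ with $\ell\notin\p$ linear, and hence also for general $F$. So $X$ has a node at $\p$, and the conductor there is the maximal ideal. The ideals $\C'_X$ and $I$ are unmixed of height two and agree at all primes of height two. Thus they are equal.
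\end{proof}

The following ideals are variants of those constructed from monomial curves by Chardin and D'Cruz~\cite{CD} and by Chardin and Fall~\cite{CF}. We include the verification.

\begin{example}\label{monomial}
Let $n\geq3$, $l=n-1$ and $q\geq2$, and work in the ring $K[y_0,\dots,y_l,z,w]$. Give $y_i$ the weight $\alpha_i=q^{l-i}(q+1)^i$. Let $\nu$ and $\mu$ be the products of the monomials $y_i^{\binom li}$ with $l-i$ even and odd, respectively. Both have degree $2^{l-1}$. By the binomial theorem, the weight of $\nu$ exceeds that of $\mu$ by $1$. Set
$$f_i=y_{i-1}^{q+1}-y_i^qw\ \ (1\leq i\leq l),\qquad g=\mu z^q-\nu w^q,\qquad f=\mu(y_1\cdots y_l)^q.$$
The ideal $J=(f_1,\dots,f_l,g,f)$ has $n+1$ generators, of degrees at most $D=lq+2^{l-1}$. At a zero of $J$, either all $y_i$ vanish or $w,y_0,\dots,y_{l-1}$ do. So $J$ has height at least $n$. We claim that $\reg J\geq q^n$.

Set $w=1$. The ring $T=K[y_0,\dots,y_l]/(f_1,\dots,f_l)$ is spanned over $K[y_0]$ by the monomials $y_1^{j_1}\cdots y_l^{j_l}$ with $0\leq j_i<q$. Their weights represent each residue class modulo $\alpha_0=q^l$ exactly once. Hence $y_i\mapsto t^{\alpha_i}$ embeds $T$ in $K[t]$, and $(y_1\cdots y_l)^qK[t]\subset T$. In $T[z]$ we have $g=\mu(z^q-t)$. Since $z^q-t$ divides $z^{q^n}-y_0$ in $K[t,z]$, it follows that $f\cdot(z^{q^n}-y_0)\in gT[z]$. Homogenizing, we see that the ideal
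$$L=(f_1,\dots,f_l,g):f$$
is not contained in $(y_0,\dots,y_l)$.

On the other hand, the $f_i$ and $g$ vanish on the curve $w=1$, $z=\tau$, $y_i=\tau^{q\alpha_i}$, and $f$ does not. So $L$ vanishes on this curve. Each $y_i$ vanishes to order at least $q^n$ at $\tau=0$, so every form in $L$ of degree less than $q^n$ lies in $(y_0,\dots,y_l)$. Thus $L$ has a minimal generator of degree at least $q^n$. As $L(-D)$ is a quotient of the syzygy module of the given generators of $J$, the claim follows.
\end{example}

For surfaces in characteristic $p$ we amplify Raynaud's counterexample to Kodaira vanishing.

\begin{example}\label{raynaud}
Let $K$ have characteristic $p>0$. By \cite{Raynaud} there is a smooth irreducible projective surface $W$ with an ample line bundle $\mathcal L$ such that $H^1(\mathcal L^{-1})\neq0$. The normal domain $B_0=\bigoplus_{j\geq0}H^0(\mathcal L^j)$ then has nonzero second local cohomology in degree $-1$.

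Choose $e$ prime to $p$ with $\mathcal L^e$ very ample. Three general sections $v_0,v_1,v_2$ of $\mathcal L^e$ define a finite separable map $W\to\P^2$. For large $e'$ prime to $pe$, choose a nonzero section $v_3$ of $\mathcal L^{e'}$ such that $v_3^e/v_0^{e'}$ separates the points of a general fiber. The quotient field of $A_0=K[v_0,\dots,v_3]$ contains $K(W)$ and an element of degree $1$, so $B_0$ is the normalization of $A_0$. The $v_i$ satisfy a single weighted homogeneous equation $\Phi$, say of degree $N$.

For $k$ prime to $p$, put
$$A=K[x_0,\dots,x_3]/\bigl(\Phi(x_0^{ke},x_1^{ke},x_2^{ke},x_3^{ke'})\bigr).$$
This ring is free over $A_0$ of rank prime to $p$, and is generically \'etale over $A_0$. So it defines a reduced surface $X$ of degree $Nk$. The trace, divided by the rank, splits the inclusion $B_0\subset\overline A$, and this inclusion multiplies degrees by $k$. Hence $H^1(\cO_{\overline X}(-k))\neq0$.

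This nonvanishing persists if we add general planes to $X$. For every $d\geq Nk$ we thus obtain a surface of degree $d$ with $\kappa\leq1-k$. By Theorem~\ref{main}, $\rho_2(d)\geq d-2+k$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{hypersurfaces}]
Part (1) and all the upper bounds are the case $s=d$ of Theorems~\ref{vanishing} and~\ref{bound}. For the lower bound in (2), apply Example~\ref{raynaud} with $k$ prime to $p$ and $d/N-2\leq k\leq d/N$.

For $n=3$, Example~\ref{monomial} has $m=4$ and $D=2q+2$. If $q\geq3$, then $q^3>2D$, and Proposition~\ref{realize} gives $\rho_3(d)>q^3$ for all $d\geq24q+30$. This proves (3). For any fixed $n\geq3$ we may likewise take $q$ proportional to $d$, and obtain $\rho_n(d)\geq\gamma_nd^n$.

For the remaining bound we use the ideals of Mayr and Meyer~\cite{MM}, in the form given by Bayer and Stillman~\cite{BS}. There is a constant $C_0$ with the following property. For all $k,q\geq2$, some ideal in $10k+C_0$ variables, generated by at most $C_0k$ forms of degree at most $q+C_0$, has a minimal first syzygy of degree at least $q^{2^{k-1}}$. Adjoining four new variables as generators does not change the regularity, and ensures that the height and the number of generators are at least four. For large $n$, take $k$ maximal with $10k+C_0+4\leq n+2$, take $q$ proportional to $d$, and apply Proposition~\ref{realize}. The finitely many other values of $n$ are covered by the bound $\gamma_nd^n$ if $C$ is large enough.
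\end{proof}

\section{Other results and open questions}\label{other}

We know of no earlier extension of Theorem~\ref{EU} to arbitrary $B$. The following work is the most closely related.

\begin{itemize}
\item Eisenbud and Ulrich~\cite{EU} also prove $\reg\C'_{B/A}\leq\reg X$ when $A$ is only quasi-Gorenstein and $X$ is geometrically reduced, still for Cohen-Macaulay $B$.

\item The vanishing behind Theorem~\ref{vanishing}$(a)$ is not new. For surfaces it goes back to Picard's theorem on the regularity of the adjoint system, and to Mumford~\cite{Mumford} in the normal case.

\item Bus\'e, Dimca, Schenck and Sticlaru~\cite{BDSS} show that the Jacobian ideal of a reduced surface in $\P^3$ can have regularity quadratic in the degree. By Theorem~\ref{vanishing} this cannot happen for the conductor.

\item Applied to an ideal generated in degrees at most $D$ in $k$ variables, Lemma~\ref{torsion-free} bounds the regularity by $D+(2D)^{u_k}$. This may be compared with the bound $(2D)^{2^{k-2}}$ of Caviglia and Sbarra~\cite{CS}. The growth rate $3^{k/2}$ of the exponent already occurs in Lazard's bound on the degrees of syzygies~\cite{Lazard}, and our recursion is in the same spirit.
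\end{itemize}

We have not found the best constants in parts (2) and (3) of Theorem~\ref{hypersurfaces}. Nor have we found the exact exponent of $\rho_n(d)$ for $n\geq4$. For $n=4$ it lies between $4$ and $6$, and it is $4$ if one allows only radical conductors. For large $n$ the gap is tied to the corresponding gap for arbitrary ideals. Proposition~\ref{realize} transfers lower bounds from ideals to conductors, and can for instance be applied to Yap's more economical version of the Mayr-Meyer construction~\cite{Yap}. In the other direction, the proof of Theorem~\ref{bound} bounds the regularity of the conductor by that of an ideal in $n$ variables generated in degree at most $2ds^2$.

\end{document}
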